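\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\one{{\mathbf 1}}
\def\cE{{\mathcal E}}
\def\cN{{\mathcal N}}
\def\cS{{\mathcal S}}
\def\cU{{\mathcal U}}
\def\Av{{\mathsf A}}
\def\eps{\varepsilon}
\def\ER{{Erd\H{o}s--R\'{e}nyi }}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{defn}{Definition}
\newtheorem{claim}{Claim}

\title{Sandpile Groups of Random Geometric Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the exact range in which the sandpile group of a random geometric graph obeys the Cohen--Lenstra type law known for \ER graphs. For $n$ points on the torus of dimension $d\geq 2$, the Sylow $p$-subgroup has this limit law if and only if the average degree grows faster than $n^{1/(d-1)}$. At the threshold, which includes the case of fixed radius in dimension two, we find the limit law of the $p$-rank for every $p$, and of the Sylow $p$-subgroup for odd $p$. The edges of these graphs are determined by the positions of the vertices, so the usual factorization over matrix entries is unavailable. We replace it by an equidistribution theorem, with superexponentially small error, that comes from the curvature of the sphere.
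\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\subsection{The Main Theorem}

The subject of this paper is the sandpile group $\Gamma(G)$ of a random geometric graph. Fix $d\geq2$ and let $r=r(n)\leq\frac18$. The graph $G=G(n,d,r)$ has as vertices $n$ independent uniform points of the flat torus $(\R/\Z)^d$, two of which are adjacent when their Euclidean distance is at most $r$. Writing $\omega_k$ for the volume of the unit ball in $\R^k$, put
\[
D=nr^d,\qquad \lambda_n=\frac{d!\,\omega_d}{2^{d+1}\omega_{d-1}^d}\cdot\frac{n}{D^{d-1}}.
\]
The average degree is about $\omega_dD$. We always assume $D\geq(\log n)^2$, so that $G$ is connected with high probability.

For a prime $p$, let $\Gamma(G)_p$ be the Sylow $p$-subgroup of $\Gamma(G)$. Let $W_p$ be the random finite abelian $p$-group with
\[
\P(W_p\cong H)=\frac{\#\{\text{symmetric perfect pairings }H\times H\to\mathbb C^*\}}{|H|\,|\Aut H|}\prod_{i\geq0}(1-p^{-2i-1}).
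\]
Wood \cite{wood} proved that this is the limit law for dense \ER graphs. Our main result says when it is also the limit law for geometric graphs.

\begin{thm}
\label{thm:main}
Let $G=G(n,d,r)$, let $p$ be a prime, and let $n\to\infty$.
\begin{enumerate}
\item If $\lambda_n\to0$, then $\Gamma(G)_p$ converges in distribution to $W_p$.
\item If $\lambda_n\to\lambda\in(0,\infty)$, then the $p$-rank of $\Gamma(G)$ converges in distribution to the rank of $W_p$ plus an independent Poisson variable of mean $\lambda/p$. For odd $p$, the group $\Gamma(G)_p$ converges in distribution to
\[
W_p\oplus\bigoplus_{i=1}^{\Pi}\Z_p/\xi_i\Z_p,
\]
where $\Pi$ is Poisson of mean $\lambda$, the $\xi_i$ are Haar distributed in $\Z_p$, and all these variables are independent.
\item If $\lambda_n\to\infty$, then the $p$-rank is at least $(\frac1p-o(1))\lambda_n$ with high probability. If also $D\geq n^{\delta}$ for a constant $\delta>0$, its expectation is $\Theta(\lambda_n)$.
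\end{enumerate}
In particular, $\Gamma(G)_p$ converges in distribution to $W_p$ if and only if $D/n^{1/(d-1)}\to\infty$.
\end{thm}

The number $\lambda_n$ is asymptotically the expected number of pairs of \emph{twins}, that is, of vertices with the same closed neighborhood. So twins are the only obstruction to universality. Proposition~\ref{prop:joint} gives the joint law at finitely many primes. When the radius is fixed, the transition is one of dimension.

\begin{cor}
\label{cor:fixed}
Fix $r$. If $d\geq3$, then $\Gamma(G)_p$ converges in distribution to $W_p$, and the expected $p$-rank tends to $\sum_{i\geq1}\frac1{p^i+1}$. If $d=2$, the expected $p$-rank tends to
\[
\sum_{i\geq1}\frac1{p^i+1}+\frac{\pi}{16pr^2}.
\]
\end{cor}

\begin{cor}
\label{cor:trees}
Suppose $\lambda_n\to\lambda\in[0,\infty)$, and let $a$ be squarefree. The probability that the number of spanning trees of $G$ is coprime to $a$ tends to
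\[
e^{-\lambda(1-\varphi(a)/a)}\prod_{p\mid a}\prod_{i\geq0}(1-p^{-2i-1}).
\]
\end{cor}

We do not determine the law of $\Gamma(G)_2$ in case (2) beyond its rank. Nor do we treat events involving all primes at once, such as cyclicity.

\subsection{Connection to Other Random Graphs}

The law of $W_p$ was predicted for \ER graphs in \cite{clp,cklpw}, by a heuristic of Cohen--Lenstra type, and established in \cite{wood}. Hodges \cite{hodges} incorporated the canonical pairing, and Nguyen and Wood \cite{nw} found the probability of cyclicity. Jung, Lee and Yu \cite{jly} showed that the law persists down to average degree $(1+\eps)\log n$. M\'esz\'aros \cite{mesreg} treated random regular graphs.

Koplewitz \cite{kop} discovered that the structure of a graph can destroy this law: a random bipartite graph has linear $p$-rank when the ratio of its sides is below $\frac1p$. Above that ratio, the limit law for odd $p$ was proved by Singhal \cite{singhal}; see also \cite{fksw}. This leaves the question of which random graphs are universal, and what the obstructions are. Theorem~\ref{thm:main} answers it for the basic spatial model. The threshold is a power of $n$, far above the connectivity threshold, and it is the same for all primes. Twins in geometric graphs have been studied as a source of integer eigenvalues by Nyberg, Gross and Bassler \cite{ngb}, and by Dettmann and Knight \cite{dk}, who observed the difference between dimensions two and three.

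The universality results above rest on independent edges, or on exact enumeration of random matchings. A geometric graph offers neither. Its $n$ points determine all of its edges, and neighboring vertices have strongly correlated rows in the laplacian. We know of no earlier limit law for its sandpile group.

We use Wood's moment method, starting from the Fourier expansion of Jung, Lee and Yu \cite{jly}, whose main terms correspond to maximal isotropic subgroups. We view this expansion as a spin system on the torus, and the new work lies in bounding all the other terms. Spin configurations close to a main term are controlled by the geometry of sphere arrangements, and the only ones that survive come from twins. The rest are controlled by a Peierls argument, whose energy estimate is our equidistribution theorem. A different phase transition in a spatial model, for $p$-adic band matrices with independent entries, was found by M\'esz\'aros \cite{mesband}.

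Section~\ref{sec:background} collects background and a lemma on spheres. In Section~\ref{sec:twins} we count twins, state our result on moments as Theorem~\ref{thm:moments}, and deduce Theorem~\ref{thm:main} from it. Sections~\ref{sec:sparse} and~\ref{sec:equi} develop the two main estimates, which Section~\ref{sec:proof} combines to prove Theorem~\ref{thm:moments}. The corollaries are proved in Section~\ref{sec:cors}.

\section{The Sandpile Group, Moments, and Spheres}
\label{sec:background}

Throughout, $n$ is large and $e(x)=e^{2\pi ix}$. The letters $c,C$ denote positive constants, which may change from line to line.

\subsection{The Sandpile Group and Its Moments}

Let $\Delta$ be the laplacian of $G$, so that $(\Delta v)_i=\sum_{j\sim i}(v_i-v_j)$. Let $\Z_0^n$ be the group of integer vectors with sum zero, and put $\Gamma=\Gamma(G)=\Z^n_0/\Delta\Z^n$. For connected $G$ this is the usual sandpile group, and its order is the number of spanning trees. Covering the torus by small cubes shows that $G$ is disconnected with probability at most $ne^{-cD}$, so the convention for disconnected graphs does not matter. Since $\Z^n/\Delta\Z^n\cong\Z\oplus\Gamma$, every finite abelian group $H$ satisfies
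\begin{equation}
\label{eq:hom}
\#\{v\in H^n:\Delta v=0\}=|H|\cdot\#\Hom(\Gamma,H).
\end{equation}
Write $H[k]$ for the $k$-torsion of $H$, and put $m(H)=\sum_{H_0\leq H}|\wedge^2H_0|$.

\begin{thm}[Wood {\cite[Theorem 8.3 and Corollary 9.2]{wood}}]
\label{thm:wood}
Let $a\geq1$ and let $\Gamma_n$ be random finite abelian groups killed by $a$. If $\E\#\Hom(\Gamma_n,H)\to m(H)$ for every finite abelian $H$ killed by $a$, then $\Gamma_n$ converges in distribution to $\bigl(\bigoplus_{p\mid a}W_p\bigr)\otimes\Z/a\Z$, with the $W_p$ independent.
\end{thm}

\noindent In \cite{wood} the hypothesis reads $\E\#\Sur(\Gamma_n,H)\to|\wedge^2H|$, which is equivalent by M\"obius inversion.

\subsection{Blocks and Cells}

From now on we rescale so that the connection radius is $1$. The points $x_1,\dots,x_n$ then lie in $\T=(\R/\Lambda\Z)^d$, where $\Lambda=1/r\geq8$ and $D=n/\Lambda^d$. We write $|x|$ for the distance from $x$ to $0$, $|E|$ for the volume of a set $E\subseteq\T$, and $\chi$ for the indicator function of the unit ball.

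Divide $\T$ into $\lfloor\Lambda\rfloor^d$ equal cubes, called \textbf{blocks}; their side lies in $[1,2]$. Divide each block into $\lceil\log D\rceil^d$ equal cubes, called \textbf{cells}. Let $\eta$ be the volume of a cell. Thus $\eta\to0$, but $1/\eta$ is at most a power of $\log D$.

Let $\cE$ be the event that every cell $Q$ contains a number $n_Q$ of points with $|n_Q-\eta D|\leq D^{2/3}$. By Chernoff's inequality, $\P(\cE^c)\leq n\exp(-cD^{1/3})$.

\subsection{Spheres}

Let $\sigma$ be the uniform probability measure on the unit sphere of $\R^d$. We use two classical facts, both valid for $d\geq2$. First, the Fourier transform of $\sigma$ tends to zero at infinity. Second, convolution with $\sigma$ maps $L^{(d+1)/d}(\R^d)$ boundedly to $L^{d+1}(\R^d)$ \cite{littman,strichartz}. Hence
\begin{equation}
\label{eq:improving}
\iint\one_E(x)\one_{E'}(x+u)\,d\sigma(u)\,dx\leq C(|E||E'|)^{d/(d+1)}.
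\end{equation}

Define $\kappa$ on $\T$ by $\kappa(x)=0$ for $|x|>3$, and otherwise by
\[
\kappa(x)=|x|^{-1}\quad(d\geq3),\qquad \kappa(x)=|x|^{-1}+\bigl||x|-2\bigr|^{-1/2}\quad(d=2).
\]
Then
\begin{equation}
\label{eq:kappa}
|\{\kappa>t\}|\leq Ct^{-d}\quad(t>0),\qquad\int\kappa^{3/2}\leq C.
\end{equation}
This function measures how much two spheres overlap: for $0<\rho\leq\frac12$,
\begin{equation}
\label{eq:overlap}
\sigma\bigl\{u:\bigl||u-x|-1\bigr|\leq\rho\bigr\}\leq C\min\Bigl(\rho\kappa(x),\sqrt{\rho/|x|}\Bigr).
\end{equation}
Indeed, the set is empty if $|x|>3$. Otherwise the component $t$ of $u$ along $x$ lies within $w=3\rho/(2|x|)$ of $t_0=|x|/2$. The density of $t$ is proportional to $(1-t^2)^{(d-3)/2}$. So this interval has measure $O(\sqrt w)$, and $O(w)$ if $d\geq3$. For $d=2$ its measure is $O(w|1-t_0|^{-1/2})$, by the density bound if $w\leq|1-t_0|/2$ and by the bound $O(\sqrt w)$ otherwise.

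For a set $X$ of vertices and $i\in X$, put
\[
P_i(X)=\sum_{j\in X\setminus\{i\}}\kappa(x_i-x_j).
\]
The next lemma limits the cancellation in a sum of indicator functions of balls.

\begin{lemma}
\label{lemma:shell}
There is $c_0=c_0(d)>0$ with the following property. For every set $X$ of vertices there are numbers $\tau_{i,Q}\geq0$, indexed by $i\in X$ and cells $Q$ and depending only on the positions of $X$, such that:
\begin{enumerate}
\item $\tau_{i,Q}=0$ unless $Q$ meets the unit sphere about $x_i$, and
\[
\sum_Q\tau_{i,Q}\geq\frac{4c_0}{\sqrt D+P_i(X)}.
\]
\item If $t_i$ $(i\in X)$ are nonzero elements of an abelian group $A$ and $F(y)=\sum_{i\in X}\chi(y-x_i)t_i$, then $|\{y\in Q:F(y)\neq t\}|\geq\sum_i\tau_{i,Q}$ for all $Q$ and all $t\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho_i=c/(\sqrt D+P_i(X))$ with $c$ small. Let $U_i$ be the set of unit vectors $u$ for which $x_i+u$ is at distance more than $3\rho_i$ from the other unit spheres centered in $X$, and from all cell boundaries. By \eqref{eq:overlap}, the spheres exclude measure at most $\frac14$. The cell boundaries exclude measure $O(\sqrt{\rho_i}\log D)=o(1)$. So $\sigma(U_i)\geq\frac12$.

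For $u\in U_i$, consider the two radial segments $x_i+(1-\rho_i,1)u$ and $x_i+(1,1+\rho_i)u$. They lie in the same cell, $F$ is constant on each, and the two values differ by $t_i$. Thus $F\neq t$ on at least one of them. Segments belonging to different $i$ are disjoint, because their points are strictly closer to their own sphere than to any other. Integrating in polar coordinates, we may take $\tau_{i,Q}=c'\rho_i\,\sigma\{u\in U_i:x_i+u\in Q\}$.
\end{proof}

\section{Twins and Moments}
\label{sec:twins}

\begin{defn}
Two vertices $i\neq i'$ form a \textbf{twin pair} if they have the same closed neighborhood. The size $\xi$ of that neighborhood is the \textbf{weight} of the pair. A vertex \textbf{separates} two other vertices if it is adjacent to exactly one of them.
\end{defn}

A twin pair satisfies $\Delta(e_i-e_{i'})=\xi(e_i-e_{i'})$. Fix $a\geq1$. For $k\in\Z/a\Z$ let $T_k$ be the number of twin pairs of weight $k$ modulo $a$, and let $\mathbf T=(T_k)_k$. Let $T[k_1,\dots,k_j]$ count the ordered $j$-tuples of disjoint twin pairs with weights $k_1,\dots,k_j$ modulo $a$. Let $\mathbf\Pi=(\Pi_k)_{k}$ be independent Poisson variables of mean $\lambda/a$.

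\begin{lemma}
\label{lemma:twins}
\begin{enumerate}
\item For fixed $m_1,\dots,m_j\geq2$, the expected number of $j$-tuples of disjoint sets of mutual twins with these sizes is $O\bigl(\lambda_n^jD^{(1-d)\sum(m_i-2)}\bigr)$.
\item $\E\,T[k_1,\dots,k_j]=(1+o(1))(\lambda_n/a)^j$.
\item If $\lambda_n\to\lambda<\infty$, then all moments of $\mathbf T$ are bounded, the twin pairs are disjoint with high probability, and $\mathbf T$ converges in distribution to $\mathbf\Pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The symmetric difference of two unit balls whose centers are at distance $t\leq1$ has volume at least $ct$, and volume $(2\omega_{d-1}+o(1))t$ as $t\to0$. In each prospective set of twins, call one point $x$ and write each of the others as $x+v/D$. The choice of the first vertex contributes a factor $n$, and each further vertex contributes $D^{1-d}dv$. The remaining vertices avoid all the symmetric differences with probability at most $\exp(-c\max|v|)$. This is integrable, which proves (1).

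For (2), write the pairs as $x_i$, $x_i+v_i/D$. By dominated convergence we may fix the $v_i$. All but a proportion $o(1)$ of the choices of $x_1,\dots,x_j$ have $\kappa(x_i-x_l)\leq\sqrt D$ and $||x_i-x_l|-1|\geq D^{-1/2}$ for $i\neq l$. For these choices no point of one pair separates another pair, and by \eqref{eq:overlap} the symmetric differences overlap in volume $O(D^{-3/2})$. So the probability that all $j$ pairs are twins tends to $\prod_i\exp(-2\omega_{d-1}|v_i|)$, and
\[
\tfrac12nD^{1-d}\int_{\R^d}e^{-2\omega_{d-1}|v|}\,dv=\lambda_n.
\]
It remains to see that the weights are equidistributed. Given that the pairs are twins, the other points are independent and uniform outside a set of volume $O(1/D)$. For nonzero $(t_1,\dots,t_j)\in(\Z/a\Z)^j$, Lemma~\ref{lemma:shell} shows that $\sum t_i\chi(y-x_i)$ differs from every constant on volume at least $c/\sqrt D$. The corresponding Fourier coefficient of the vector of weights therefore has modulus at most $(1-cD^{-1/2}\Lambda^{-d})^{n-2j}=o(1)$.

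Part (3) follows from (1) and (2) by the method of factorial moments.
\end{proof}

We can now state the result from which everything else will follow.

\begin{thm}
\label{thm:moments}
Let $H$ be a finite abelian group, and suppose $D\geq n^\delta$ for a constant $\delta>0$.
\begin{enumerate}
\item $\E[\one_\cE\#\Hom(\Gamma,H)]\leq Ce^{C\lambda_n}$.
\item Suppose that $\lambda_n\to\lambda<\infty$, that $aH=0$, and that either $\lambda=0$ or $4\nmid a$. Then for every vector $\mathbf t=(t_k)_{k\in\Z/a\Z}$ of nonnegative integers,
\[
\E\bigl[\one_\cE\one_{\mathbf T=\mathbf t}\#\Hom(\Gamma,H)\bigr]\to m(H)\,\P(\mathbf\Pi=\mathbf t)\prod_k|H[k]|^{t_k}.
\]
\end{enumerate}
\end{thm}

If $\lambda_n$ is bounded, then $D\geq n^{1/d}$ automatically. In that case part (1), applied to $H\times H$, shows that $\one_\cE\#\Hom(\Gamma,H)$ is bounded in $L^2$. We postpone the proof to Section~\ref{sec:proof} and first draw the consequences.

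\begin{prop}
\label{prop:joint}
Suppose that $\lambda_n\to\lambda<\infty$, and that either $\lambda=0$ or $4\nmid a$. Then $\Gamma\otimes\Z/a\Z$ converges in distribution to
\[
\Bigl(\bigoplus_{p\mid a}W_p\otimes\Z/a\Z\Bigr)\oplus\bigoplus_{k\in\Z/a\Z}\bigl(\Z/\gcd(a,k)\Z\bigr)^{\Pi_k},
\]
with all the $W_p$ and $\Pi_k$ independent.
\end{prop}

\begin{proof}
Fix $\mathbf t$ with $\P(\mathbf\Pi=\mathbf t)>0$. Condition on the event that $\cE$ holds, $\mathbf T=\mathbf t$, and the twin pairs are disjoint. Its probability tends to $\P(\mathbf\Pi=\mathbf t)$. On this event there is a group $\Gamma'$ with
\[
\Gamma\otimes\Z/a\Z\cong\Gamma'\oplus\bigoplus_k(\Z/\gcd(a,k)\Z)^{t_k}.
\]
This is trivial if $\lambda=0$, as then $\mathbf t=0$. Otherwise we check it one prime at a time. Modulo an odd prime power, both $\Z^n$ and $\Z_0^n$ split into the lines spanned by the vectors $e_i-e_{i'}$ and the vectors constant on each twin pair, and $\Delta$ respects this splitting. Modulo $2$, the vectors $e_i-e_{i'}$ of even weight and the all-ones vector are independent elements of $\ker\Delta$, which suffices by \eqref{eq:hom}.

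For $aH=0$ we get $\#\Hom(\Gamma,H)=\#\Hom(\Gamma',H)\prod_k|H[k]|^{t_k}$. By the $L^2$ bound, requiring disjointness changes the expectation in Theorem~\ref{thm:moments}(2) by $o(1)$. So the conditional expectation of $\#\Hom(\Gamma',H)$ tends to $m(H)$. Apply Theorem~\ref{thm:wood} to $\Gamma'$ and sum over $\mathbf t$.
\end{proof}

\begin{prop}
Theorem~\ref{thm:main} follows from Theorem~\ref{thm:moments}.
\end{prop}

\begin{proof}
If $p^{l-1}H=0$, then $\Gamma\otimes\Z_p\cong H$ if and only if $\Gamma\otimes\Z/p^l\Z\cong H$. So parts (1) and (2) follow from Proposition~\ref{prop:joint}, with $a=p^l$ for the groups and $a=p$ for the ranks.

Suppose $\lambda_n\to\infty$ and take $a=p$. By Lemma~\ref{lemma:twins}, $\E T_0\sim\lambda_n/p$ and $\E T_0^2\sim(\lambda_n/p)^2$, while the expected number of twin pairs meeting another one is $o(\lambda_n)$. So with high probability there are $(\frac1p-o(1))\lambda_n$ disjoint twin pairs of weight divisible by $p$. They give independent vectors in the kernel of $\Delta$ modulo $p$, which proves the lower bound. For the upper bound, take $H=\Z/p\Z$ in Theorem~\ref{thm:moments}(1). By Jensen's inequality the expected $p$-rank is at most $C(1+\lambda_n)+n\P(\cE^c)$.

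The last assertion of Theorem~\ref{thm:main} follows by passing to subsequences.
\end{proof}

For the rest of the paper we assume $D\geq n^\delta$.

\section{Sparse Sets and Null Vectors}
\label{sec:sparse}

\begin{defn}
A set of vertices is \textbf{$\eps$-sparse} if it has at most $\eps D$ points in each block.
\end{defn}

Such a set has at most $\eps n$ elements. With $c_0$ as in Lemma~\ref{lemma:shell}, put
\[
\pi_i(X)=\exp\Bigl(-\frac{c_0D}{\sqrt D+P_i(X)}\Bigr),\qquad\gamma=\frac1{8d}.
\]
The factor $\pi_i(X)$ will be the cost of including $i$ in $X$. We show that these costs outweigh the number of sparse sets, apart from a contribution of pairs.

\begin{thm}
\label{thm:sparse}
For every $M\geq1$ there are $\eps_0,C>0$ such that, for each fixed $\eps\leq\eps_0$, all large $n$, and every deterministic union of blocks $\cU$,
\[
\E\sum_{X\ \eps\text{-sparse}}M^{|X|}\prod_{i\in X,\ x_i\notin\cU}\pi_i(X)\leq C\exp\bigl(C\lambda_n+C\eps\log(1/\eps)D|\cU|\bigr).
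\]
\end{thm}

\begin{proof}
Let $\tilde\pi_i=\pi_i(X)$ if $x_i\notin\cU$, and $\tilde\pi_i=\eps$ otherwise. At the cost of a factor $\eps^{-\eps D|\cU|}$ we may replace the product by $\prod_{i\in X}\tilde\pi_i$. We treat the sets $X$ of each size $k$ separately.

As in Sapozhenko's container arguments, we first record the rough shape of $X$ by a small sample. Put $\beta=D^{-\gamma/4}$, and define
\[
P_i'=\sum_{j\in X\setminus\{i\}}\min\bigl(\kappa(x_i-x_j),D^{1-\gamma}\bigr),\qquad P_Y(x)=\beta^{-1}\sum_{j\in Y}\kappa(x-x_j).
\]
Every $\eps$-sparse $X$ of size $k$ has a $2\beta\eps$-sparse subset $Y$ with $|Y|\leq2\beta k$ and
\begin{equation}
\label{eq:sample}
P_i'\leq2P_Y(x_i)+D^{1-\gamma/2}\qquad(i\in X\setminus Y).
\end{equation}
To see this, put each element of $X$ in $Y$ independently with probability $\beta$. The size bound holds with probability at least $\frac12$. By Chernoff's inequality, sparsity fails in a given block with probability at most $e^{-\beta\eps D/3}$, and \eqref{eq:sample} fails for a given $i$ with probability at most $\exp(-D^{\gamma/4}/8)$. A union bound now gives $Y$.

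Fix such a $Y$ and its positions. At each point, $O(\beta\eps D)$ terms of $P_Y$ are nonzero. So H\"older's inequality and \eqref{eq:kappa} give
\begin{equation}
\label{eq:PY}
D\int(P_Y/D)^{3/2}\leq CD^{-1/2}\beta^{-3/2}(\beta\eps D)^{1/2}|Y|\leq C\sqrt\eps\,k.
\end{equation}
Call $x,y$ \emph{close} if $\kappa(x-y)>D^{1-\gamma}$, and put $\theta=D\,|\{\kappa>D^{1-\gamma}\}|\leq CD^{1-d+d\gamma}$. Note that $\theta=o(1)$ and $n\theta^2=o(\lambda_n)$. With $c_1=c_0/3$, define
\[
g(x)=\exp\Bigl(-\frac{c_1D}{D^{1-\gamma/2}+P_Y(x)}\Bigr)+\one(x\text{ is close to a point of }Y)+\eps\one_\cU(x).
\]
The first term is at most $\exp(-cD^{\gamma/2})+C(P_Y/D)^{3/2}$. By \eqref{eq:PY},
\[
I:=D\int g\leq1+C\sqrt\eps\,k+\eps D|\cU|.
\]

Split $X\setminus Y$ into \emph{clusters}, the connected components of the closeness relation on this set. By \eqref{eq:sample}, a cluster $\{i\}$ has $\tilde\pi_i\leq g(x_i)$, and a cluster $\{i,j\}$ with $i<j$ has
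\[
\tilde\pi_i\tilde\pi_j\leq g(x_i)+\exp\bigl(-c_1D/\kappa(x_i-x_j)\bigr).
\]
For larger clusters we bound the product by $1$. For any nonempty set $Z$ of vertices outside $Y$, let $w(Z)$ be the corresponding bound if $Z$ is connected under closeness, and $0$ otherwise.

Given the positions of $Y$, the sum of $\E w(Z)$ over singletons is at most $I$. Over pairs it is at most
\[
\theta I+nD\int e^{-c_1D/\kappa}\leq\theta I+C\lambda_n,
\]
by \eqref{eq:kappa}. Counting spanning trees, over sets of size $l\geq3$ it is at most $n\theta^{l-1}l^{l-2}/l!$. Hence, with $M'=e^2M$,
\[
\sum_ZM'^{|Z|}\E w(Z)\leq C(I+\lambda_n).
\]
Disjoint sets $Z$ have independent weights. So the expected sum of $\prod M'^{|Z|}w(Z)$ over all families of disjoint sets is at most $e^{C(I+\lambda_n)}$.

Finally, the sum of $M'^{|Y|}$ over index sets $Y$ of size at most $2\beta k$ is at most $e^{k/2}$, because $\beta\log n\to0$. Since $M^k=e^{-2k}M'^k$, the sets of size $k$ contribute at most
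\[
\exp\bigl(-\tfrac32k+C(1+\sqrt\eps\,k+\eps D|\cU|+\lambda_n)\bigr).
\]
For small $\eps$ this is summable over $k$, and gives the stated bound.
\end{proof}

\begin{defn}
Let $A$ be a finite abelian group. A vector $t\in A^n$ with support $X$ is \textbf{null} if $\sum_{i\sim y}t_i=0$ for every vertex $y\notin X$. It is a \textbf{twin vector} if $X$ is a union of disjoint twin pairs, on each of which $t$ takes opposite values. It is \textbf{$\eps$-sparse} if $X$ is.
\end{defn}

\begin{cor}
\label{cor:null}
Let $\eps$ be small enough in terms of $A$ and $d$. The expected number of $\eps$-sparse null vectors in $A^n$ is at most $Ce^{C\lambda_n}$. If $\lambda_n$ is bounded, then with high probability all of them are twin vectors.
\end{cor}

\begin{proof}
Fix $t$ and the positions of its support $X$, and let $F(y)=\sum_i\chi(y-x_i)t_i$. Then $t$ is null exactly when the other points avoid $\{F\neq0\}$. If $|X|\leq n/2$, Lemma~\ref{lemma:shell} bounds the probability of this by $\prod_{i\in X}\pi_i(X)$. Theorem~\ref{thm:sparse} with $M=2|A|$ and $\cU=\emptyset$ gives the first assertion. For bounded $\lambda_n$ it also shows that the expected number of $\eps$-sparse null vectors with $|X|>k$ is $O(2^{-k})$. So it remains to treat $|X|\leq k$ for fixed $k$.

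Let $\rho=D^{-1+\gamma}$ and $\rho'=D^{-1+2\gamma}$. Call two vertices a \emph{near pair} if their distance is at most $\rho$. With high probability:
\begin{itemize}
\item no vertex has two others within distance $\rho'$;
\item no vertex separates two disjoint near pairs;
\item no member of a near pair separates a near pair disjoint from it.
\end{itemize}
Indeed, the expected numbers of violations are of order at most $n(D\rho'^d)^2$, $n(D^2\rho^{d+1})^2$ and $nD^3\rho^{2d+1}$. Each of these is $O(\lambda_nD^{3/2-d})=o(1)$.

Suppose some $i\in X$ has no other point of $X$ within distance $\rho$. By the second bound in \eqref{eq:overlap}, most of the sphere about $x_i$ is at distance more than $\rho/\log D$ from the other spheres. Using radial segments as in Lemma~\ref{lemma:shell}, we get $|\{F\neq0\}|\geq c\rho/\log D$. The same bound holds if $X$ contains a near pair $i,i'$ with $t_i+t_{i'}\neq0$ and has no third point within $\rho'$ of $x_i$. In that case most of the sphere about $x_i$ is at distance more than $2\rho$ from the spheres centered in $X\setminus\{i,i'\}$, and we use the radii in $(1-2\rho,1-\rho)$ and $(1+\rho,1+2\rho)$.

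In both cases $t$ is null with probability at most $\exp(-cD^\gamma/\log D)$, and there are only $O(n^k)$ vectors $t$. So with high probability every null vector with $|X|\leq k$ is supported on disjoint near pairs, with opposite values on each. A vertex outside $X$ separates at most one of these pairs, and hence none, since $t$ is null. No vertex of $X$ separates any of them either. So they are twin pairs.
\end{proof}

\section{Equidistribution for Random Balls}
\label{sec:equi}

Let $\Av$ be the operator that replaces a function on $\T$ by its average on each cell. The following theorem takes the place of independence of the edges. It is essential that the constant $L$ is arbitrary, since the bound must beat an exponential number of terms.

\begin{thm}
\label{thm:equi}
Fix $\alpha,V,L>0$ and a complex number $\omega\neq1$ of modulus $1$. Let $E,E'$ be unions of cells, each of volume at most $V$, with
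\[
\iint\one_E(x)\one_{E'}(x+u)\,d\sigma(u)\,dx\geq\alpha.
\]
Let $m$ be an integer with $\mu:=m/\eta\geq\sqrt D$. Choose $m$ independent uniform points in each cell of $E$, and call these points $x_1,x_2,\dots$. For a deterministic measurable function $g$ with $|g|\leq1$, put $f(y)=g(y)\prod_i\omega^{\chi(y-x_i)}$. Then for all large $n$, uniformly in $E,E',m,g$,
\[
\E\prod_{Q\subseteq E'}|\Av f(Q)|^m\leq e^{-L\mu}.
\]
\end{thm}

The idea is to follow the correlation between $f$ and a tiny translate of $f$ as the balls are added. Each ball changes this correlation by an integral over a thin curved shell. Such an integral hardly sees oscillation inside cells, so the correlation decays almost deterministically.

\begin{proof}
Constants in this proof may depend on $\alpha,V,\omega$, but not on $L$. Let $e_1$ be the first coordinate vector. For $\ell>0$ put $K_\ell(y)=\omega^{\chi(y+\ell e_1)-\chi(y)}-1$, so that $\|K_\ell\|_1\leq C\ell$. Define
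\[
\cS_\ell W(x)=\frac1\ell\int K_\ell(y)W(x+y)\,dy,\qquad\cS W(x)=\int k(u)W(x+u)\,d\sigma(u),
\]
where $k(u)=d\omega_d|u_1|(\omega-1)$ for $u_1<0$, and $k(u)=d\omega_d|u_1|(\bar\omega-1)$ for $u_1\geq0$. These operators are uniformly bounded on $L^2(\T)$ and on $L^\infty(\T)$.

\begin{claim}
\label{claim:smooth}
If $\ell\to0$ as $n\to\infty$, then $\|\cS_\ell-\Av\cS\Av\|_{L^2\to L^2}\to0$.
\end{claim}

\begin{proof}
The Fourier transform of $k\sigma$ tends to zero at infinity. This follows from the same fact for $\sigma$, by approximating the continuous function $k$ by trigonometric polynomials. Let $\mathsf T_v$ be translation by $v$. By Plancherel's theorem, $\|(\mathsf T_v-1)\cS\|\to0$ as $v\to0$, uniformly in $\Lambda$. Also $\|(1-\Av)W\|_2\leq C\sup_v\|(\mathsf T_v-1)W\|_2$, where $|v|$ is at most the diameter of a cell. Hence $\|(1-\Av)\cS\|\to0$. The same argument for the adjoint gives $\|\cS(1-\Av)\|\to0$.

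Consider a line parallel to $e_1$ that meets the unit ball in a chord longer than $\ell$. On it, $K_\ell$ is supported on the points $u-t\ell e_1$ with $|u|=1$ and $0\leq t\leq1$, where it equals $\omega-1$ if $u_1<0$ and $\bar\omega-1$ if $u_1>0$. The volume element is $\ell\,d\omega_d|u_1|\,d\sigma(u)\,dt$. The shorter chords have total cross section $O(\ell^2)$. So $\cS_\ell$ is within $O(\ell^2)$ of $\int_0^1\mathsf T_{-t\ell e_1}\cS\,dt$ in norm, and $\|\cS_\ell-\cS\|\to0$.
\end{proof}

Put $\rho(y)=-\int\re k(u)\,\one_E(y-u)\,d\sigma(u)$, so that $0\leq\rho\leq C$. The directions with small $|u_1|$ have small measure, so the hypothesis gives $\int_{E'}\rho\geq c$. Hence there are a constant $\rho_0>0$ and a union of cells $E^*\subseteq E'$ with $|E^*|\geq c$ and $\Av\rho\geq\rho_0$ on $E^*$.

\begin{claim}
\label{claim:decay}
Fix an integer $J\geq2$ and let $J/\mu\leq\ell\leq J^2/\mu$. Put $R(y)=\one_{E^*}(y)f(y+\ell e_1)\overline{f(y)}$. For large $n$, with probability at least $1-e^{-(L+1)\mu}$ we have $\|\Av R\|_2\leq C/J$, where $C$ does not depend on $J$.
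\end{claim}

\begin{proof}
Add the points in $m$ rounds, each round placing one point in each cell of $E$. Let $R_i$ be the function $R$ formed from the first $i$ points, and put
\[
\phi_i=\Av R_i,\qquad W_i=R_i\overline{\phi_i},\qquad V_i=\|\phi_i\|_2^2.
\]
We have $R_i(y)=R_{i-1}(y)(1+K_\ell(y-x_i))$. Thus $\|R_i-R_{i-1}\|_1\leq C\ell$ and $\|\phi_i-\phi_{i-1}\|_\infty\leq C\ell/\eta$, and
\begin{equation}
\label{eq:increment}
V_i-V_{i-1}=2\ell\re\cS_\ell W_{i-1}(x_i)+O(\ell^2/\eta).
\end{equation}

Consider one round, and let $\phi,W$ be the functions at its start. The key identity is $\Av W=|\phi|^2$. For a step $i$ of this round define
\[
\mathrm{err}_i=\cS_\ell W_{i-1}-\Av\cS|\phi|^2=\cS_\ell(W_{i-1}-W)+(\cS_\ell-\Av\cS\Av)W.
\]
This function is bounded by $C$ and is determined by the earlier points. A round has $O(1/\eta)$ steps, so $\|W_{i-1}-W\|_2^2\leq C\ell/\eta^2$. Let $Q_i$ be the cell of $x_i$. These cells are disjoint within a round, so Claim~\ref{claim:smooth} gives the deterministic bound
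\[
\sum_{i\text{ in the round}}\int_{Q_i}|\mathrm{err}_i|^2\leq C\ell/\eta^3+o(1)=o(1).
\]

Put $\zeta=J^{-4}$, and call step $i$ \emph{exceptional} if $|\mathrm{err}_i(x_i)|>\zeta$. Let $p_i$ be the probability of this given the earlier points. By Markov's inequality the $p_i$ sum to $o(1/\eta)$ in each round, and hence to $o(\mu)$ in all. Let $Z$ be the number of exceptional steps. For any fixed $s>0$, successive conditioning gives $\E\exp(sZ-(e^s-1)\sum p_i)\leq1$. Therefore
\[
\P(Z>\zeta\mu)\leq e^{-s\zeta\mu+o(\mu)}\leq e^{-(L+1)\mu}
\]
if $s$ is large enough. When $Z\leq\zeta\mu$ we have $\sum_i|\mathrm{err}_i(x_i)|\leq C\zeta\mu$.

The main terms of \eqref{eq:increment} sum, over one round, to
\[
\frac{2\ell}\eta\re\int_E\cS|\phi|^2=-\frac{2\ell}\eta\int\rho|\phi|^2\leq-\frac{2\rho_0\ell}\eta\|\phi\|_2^2,
\]
since $\phi$ is constant on cells and supported on $E^*$. Iterating over the $m=\mu\eta$ rounds, we obtain
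\[
\|\Av R\|_2^2\leq Ve^{-2\rho_0\ell\mu}+C\ell\zeta\mu+O(\ell^2\mu/\eta)\leq CJ^{-2}.\qedhere
\]
\end{proof}

We finish with van der Corput's inequality. Let $R^{(j)}$ be the function in Claim~\ref{claim:decay} for $\ell=jJ/\mu$, where $1\leq j<J$. Translating by $O(1/\mu)$ changes the cell averages of a bounded function by $o(1)$. Average $f$ over $J$ translates spaced by $Je_1/\mu$ and apply Cauchy--Schwarz in each cell. On $E^*$ this gives
\[
|\Av f|^2\leq\frac1J+\frac2J\sum_{j=1}^{J-1}|\Av R^{(j)}|+o(1).
\]
So, except with probability $Je^{-(L+1)\mu}$, the mean of $|\Av f|^2$ over $E^*$ is at most $C/J$. By the inequality of arithmetic and geometric means, the product in the theorem is then at most $(C/J)^{\mu|E^*|/2}$. Choose $J$ so large that this is at most $e^{-(L+1)\mu}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:moments}}
\label{sec:proof}

Fix $H$, of order $h\geq2$; the trivial group is covered by Lemma~\ref{lemma:twins}. We expand the left side of \eqref{eq:hom} as a sum over spin configurations and split the sum in two. The ordered part is evaluated using Section~\ref{sec:sparse}. The disordered part needs both Section~\ref{sec:sparse} and Section~\ref{sec:equi}.

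\subsection{Reduction to a Spin System}

Let $\widehat H=\Hom(H,\R/\Z)$ and $\Omega=H\times\widehat H$. We call the elements of $\Omega$ \textbf{spins}. Define a quadratic form on $\Omega$ by $q(v,w)=w(v)$. Its bilinear form $\langle s,t\rangle=q(s+t)-q(s)-q(t)$ is perfect. Fourier inversion in \eqref{eq:hom} gives, as in \cite{jly},
\begin{equation}
\label{eq:fourier}
N:=h\,\#\Hom(\Gamma,H)=h^{-n}\sum_{z\in\Omega^n}e\Bigl(\sum_{\{i,j\}\text{ an edge}}q(z_i-z_j)\Bigr).
\end{equation}

\begin{defn}
A \textbf{phase} is a coset of a subgroup $K\leq\Omega$ of order $h$ on which $q$ vanishes. Two nonempty sets $S,S'\subseteq\Omega$ are \textbf{compatible} if $q(s-s')=0$ for all $s\in S$ and $s'\in S'$.
\end{defn}

Such a subgroup satisfies $K^\perp=K$. Parts (1) and (2) of the next lemma are also in \cite{jly}.

\begin{lemma}
\label{lemma:algebra}
\begin{enumerate}
\item There are $h\,m(H)$ phases.
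\item A set compatible with a phase $S$ is contained in $S$.
\item Compatible sets satisfy $|S||S'|\leq h^2$.
\item If $S_1,S_2,S_3$ are pairwise compatible and $|S_i||S_j|=h^2$ for $i\neq j$, then all three are the same phase.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $H_0$ be the projection of $K$ to $H$. Then $K\cap\widehat H$ annihilates $H_0$, and by comparing orders it is the whole annihilator. So $K$ corresponds to a homomorphism $H_0\to\widehat{H_0}$, and $q|_K=0$ says exactly that this pairing is alternating. This gives $m(H)$ subgroups, each with $h$ cosets.

(2) If $t\notin S=s+K$, then $q(t-s-k)=q(t-s)-\langle t-s,k\rangle$ is not constant in $k\in K$.

(3) For $s,t\in S$ and $s',t'\in S'$, the value $\langle s-t,s'-t'\rangle$ is an alternating sum of four values of $q$, all zero. So the subgroups generated by $S-S$ and $S'-S'$ are orthogonal. This gives the bound, with equality only if $S$ and $S'$ are cosets of orthogonal complements.

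(4) By the equality case, $S_i=s_i+K$ for a single subgroup $K=K^\perp$. Compatibility gives $q(k)+\langle s_i-s_j,k\rangle=0$ for $k\in K$ and $i\neq j$. Comparing these equations shows that all $s_i-s_j$ lie in $K^\perp=K$, and then that $q|_K=0$.
\end{proof}

Let $\nu>0$ be a small constant, to be chosen in terms of $d$ and $H$. Put $\eps=C_1\nu^2$, where $C_1=C_1(d,H)$ is fixed after Lemma~\ref{lemma:stability}. For a phase $S$, call $z$ \textbf{$S$-ordered} if $\{i:z_i\notin S\}$ is $\eps$-sparse. Call $z$ \textbf{disordered} if it is not $S$-ordered for any $S$. Let $N_S$ and $N_{\mathrm{dis}}$ be the corresponding parts of \eqref{eq:fourier}.

Distinct phases share at most $h/2$ spins. So at most $(h/2)^ne^{C\eps\log(1/\eps)n}$ configurations are ordered for two phases, and for small $\nu$
\begin{equation}
\label{eq:split}
N=\sum_SN_S+N_{\mathrm{dis}}+O(e^{-cn}).
\end{equation}

\subsection{The Ordered Configurations}

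\begin{prop}
\label{prop:ordered}
For every phase $S$ we have $\E|N_S|^2\leq Ce^{C\lambda_n}$. Under the hypotheses of Theorem~\ref{thm:moments}(2), with high probability $N_S=\prod_k|H[k]|^{T_k}$.
\end{prop}

\begin{proof}
Translating all spins, we may assume that $S=K$ is a subgroup. Sort the configurations by their image $t$ in $A^n$, where $A=\Omega/K$. Each $t$ comes from $h^n$ configurations, so it contributes at most $1$ to $|N_S|$. If $y$ lies outside the support of $t$, the summand depends on $z_y\in K$ only through the factor $e(-\langle\sum_{i\sim y}t_i,z_y\rangle)$. So $t$ contributes zero unless it is null.

Thus $|N_S|$ is at most the number of $\eps$-sparse null vectors. A pair of these forms a $2\eps$-sparse null vector over $A\times A$, so Corollary~\ref{cor:null} bounds $\E|N_S|^2$.

Now let $\lambda_n\to\lambda<\infty$. With high probability the twin pairs are disjoint, and the $\eps$-sparse null vectors are exactly the twin vectors. Then $N_S$ is the sum over those $z$ with $z_i+z_{i'}\in K$ for each twin pair and $z_y\in K$ for each other vertex. For a twin pair write $q_{ii'}=q(z_i)+q(z_{i'})$. The edge inside the pair contributes $2q_{ii'}$. The two edges to a common neighbor without a twin contribute $q_{ii'}$. The four edges to an adjacent twin pair $j,j'$ contribute $2q_{ii'}+2q_{jj'}$. In total a pair of weight $\xi$ receives $\xi q_{ii'}$. So $N_S$ is the product over twin pairs of
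\[
w_\xi=h^{-2}\sum_{s\in\Omega}\sum_{k\in K}e\bigl(\xi(2q(s)-\langle s,k\rangle)\bigr).
\]

If $\lambda=0$, the product is empty with high probability. Otherwise $4\nmid a$, and we check that $w_\xi=|H[\xi]|$ one Sylow subgroup at a time. For odd $h$, substituting $s+k/2$ for $s$ gives $w_\xi=h^{-1}\sum_se(2\xi q(s))=|H[\xi]|$. If $2H=0$, then $2q=0$, and $w_\xi$ equals $h$ for even $\xi$ and $1$ for odd $\xi$.
\end{proof}

\subsection{The Disordered Configurations}

To keep track of twins we need to allow a weight. Fix $j_0\geq0$, and call the vertices $1,\dots,j_0$ \emph{marked}. A \textbf{product weight} is a function
\[
\Psi=\psi_0(x_1,\dots,x_{j_0})\prod_{y>j_0}\psi(x_1,\dots,x_{j_0};x_y),\qquad|\psi_0|,|\psi|\leq1.
\]

\begin{prop}
\label{prop:dis}
If $\nu$ is small enough, then $|\E[\one_\cE\Psi N_{\mathrm{dis}}]|\leq Ce^{C\lambda_n-cD}$, uniformly over product weights $\Psi$.
\end{prop}

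Until the last line of the proof, the constants $c,C$ do not depend on $\nu$. Condition on the cell containing each vertex, and assume that $\cE$ holds. The points are now independent and uniform in their cells.

Given $z$, let $S(Q)$ be the set of spins taken by at least $\nu^2n_Q$ vertices of the cell $Q$. It is nonempty for small $\nu$. Write $S(x)=S(Q)$ for $x\in Q$.

A \textbf{link} is a pair $(x,x+u)$ with $|u|=1$, and we measure links by $dx\,d\sigma(u)$. A link is a \textbf{conflict} if $S(x)$ and $S(x+u)$ are not compatible. It is \textbf{slack} if $|S(x)||S(x+u)|<h^2$. Conflicts will produce cancellation, while slack links will reduce the number of configurations.

Let $B^t$ denote the set of points within distance $t$ of a block $B$. The density of $\sigma*\sigma$ is bounded below on an annulus. So we can fix $R=R(d)$ such that the $(R-2)$-fold convolution of $\sigma$ has a density bounded below on the ball of radius $2\sqrt d+2$.

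\begin{defn}
A block $B$ is \textbf{frustrated} if the conflicts starting in $B^R$ have measure more than $\nu^2$. It is \textbf{bad} if it is frustrated, or if the slack links starting in $B^R$ have measure more than $\nu$. Otherwise it is \textbf{good}.
\end{defn}

\begin{lemma}
\label{lemma:stability}
Every good block $B$ has a phase $S_B$ such that
\[
|\{x\in B^1:S(x)\neq S_B\}|\leq C\nu,\qquad|\{x\in B:S(x)\not\subseteq S_B\}|\leq C\nu^2.
\]
Good blocks that touch have the same phase.
\end{lemma}

\begin{proof}
Say that $x,y$ \emph{agree} if $S(x)=S(y)$ and this set is a phase. Since $d\geq2$, we can complete a link to a uniformly random equilateral triangle, and the direction of each side then has law $\sigma$. If no side is a conflict or slack, the vertices agree, by Lemma~\ref{lemma:algebra}(3) and (4). So the links starting in $B^{R-1}$ whose ends do not agree have measure at most $6\nu$.

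Apply this to each step of a random walk of $R-2$ unit steps started in $B^1$. By the choice of $R$, the pairs in $B^1\times B^1$ that do not agree have measure $O(\nu)$. Fixing a suitable first point gives $S_B$ and the first bound. For touching blocks the sets $B^1$ share a unit ball, so their phases coincide when $\nu$ is small.

Let $E'$ and $E$ be the first and second sets in the statement. By Lemma~\ref{lemma:algebra}(2), a link starting in $E$ either is a conflict or ends in $E'$. Now \eqref{eq:improving} gives $|E|\leq\nu^2+C(|E||E'|)^{d/(d+1)}$. Hence $|E|\leq2\nu^2+C|E'|^d\leq C\nu^2$.
\end{proof}

Call a vertex a \textbf{defect} if it lies in a good block $B$ and its spin is not in $S_B$. In each cell, at most $h^2\nu^2n_Q$ vertices have spins outside $S(Q)$. So by Lemma~\ref{lemma:stability} the set of defects is $C_1\nu^2$-sparse for some $C_1=C_1(d,H)$. This is the constant used to define $\eps$. In particular, a disordered configuration has at least one bad block.

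\begin{proof}[Proof of Proposition~\ref{prop:dis}]
Let $z$ have $b\geq1$ bad blocks, of which $b'$ are frustrated. Let $\cN$ be the union of the blocks within distance $R+4$ of a bad block, so that $|\cN|\leq Cb$. The \emph{type} of $z$ records the bad blocks, the frustrated blocks, the sets $S(Q)$ for $Q\subseteq\cN$, and the phases of all good blocks. Every connected component of good blocks has a single phase and touches a bad block. So the number of types with $b$ bad blocks is at most
\begin{equation}
\label{eq:types}
(ne^{C/\eta})^b=e^{o(D)b}.
\end{equation}
We fix a type and bound its contribution in three steps.

\medskip
\noindent\textbf{Counting the spins in $\cN$.}
Put $\phi(x)=\log(|S(x)|/h)$ for $x\in\cN$, and $\phi=0$ elsewhere. Then $2\int\phi$ is the integral of $\phi(x)+\phi(x+u)$ over all links. For a link with both ends in $\cN$, Lemma~\ref{lemma:algebra}(3) gives
\[
\phi(x)+\phi(x+u)\leq-c\one_{\text{slack}}+C\one_{\text{conflict}}.
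\]
Among these links, the slack ones have measure at least $c\nu(b-b')$, and the conflicts have measure at most $C\nu^2b+Cb'$. If a link has just one end in $\cN$, that end lies in a good block. By Lemma~\ref{lemma:stability}, $\phi$ is positive on volume $O(\nu^2)$ of such a block. Altogether,
\[
\int\phi\leq-c\nu b+C\nu^2b+Cb'.
\]
The spins in a cell $Q\subseteq\cN$ can be chosen in at most $|S(Q)|^{n_Q}\exp(C\nu^2\log(1/\nu)n_Q)$ ways, and $n_Q=(1+o(1))\eta D$. Let $n_\cN$ be the number of vertices in $\cN$. For small $\nu$, the number of choices for their spins is therefore at most
\begin{equation}
\label{eq:entropy}
h^{n_\cN}\exp(-c_2\nu Db+C_2Db').
\end{equation}

\medskip
\noindent\textbf{Cancellation at the frustrated blocks.}
Fix $z$ of the given type, with set of defects $X$. Let $\Phi(z)$ be the expectation, given the cells, of $\Psi\,e(\sum q(z_i-z_j))$. Choose at least $cb'$ frustrated blocks at mutual distances greater than $2R+5$.

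For each chosen block $B$ there are spins $s,t$ with $q(s-t)\neq0$ that account for conflicts of measure at least $\nu^2h^{-4}$ starting in $B^R$. Among the cells meeting $B^{R+1}$, let $E$ be the union of those with $s\in S(Q)$, and $E'$ the union of those with $t\in S(Q)$. Put $m=\lfloor\nu^2\eta D/2\rfloor$. \emph{Select} $m$ unmarked vertices of spin $s$ in each cell of $E$, and $m$ unmarked vertices of spin $t$ in each cell of $E'$.

Call a vertex \emph{free} if it lies outside $\cN$ and is neither marked nor a defect. Condition on the positions of all vertices that are neither selected nor free. The remaining expectation factors over the chosen blocks and the individual free vertices. Indeed, vertices selected for different blocks are never adjacent, and neither are selected and free vertices. Also, all possible neighbors of a free vertex lie in good blocks with the same phase, so only its edges to defects contribute.

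In the factor of a chosen block, edges between vertices of equal spin contribute nothing. Integrate first over the selected vertices of spin $t$ and take absolute values. The result is bounded by the expectation in Theorem~\ref{thm:equi}, with $\omega=e(q(s-t))$. Here $g$ is the product of $\psi$ and the contribution of the conditioned vertices. As $\mu\sim\nu^2D/2$, we can choose $L$, depending on $\nu$, so that the product of these factors is at most $e^{-C_2Db'}$. This cancels the last term of \eqref{eq:entropy}.

\medskip
\noindent\textbf{Summing outside $\cN$.}
Let $y$ be a free vertex in a cell $Q$, whose block has phase $s+K$. Write $z_y=s+k$. The factor of $y$ has the form
\[
\frac1\eta\int_Q\tilde\psi(x)e(-\langle F(x),k\rangle)\,dx,\qquad F(x)=\sum_{i\in X}\chi(x-x_i)(z_i-s)\in\Omega/K,
\]
where $|\tilde\psi|\leq1$ and $\tilde\psi$ does not depend on $k$. Every defect whose ball meets $Q$ has a nonzero coefficient in $F$. By orthogonality, the mean square of the modulus of this factor over $k\in K$ is at most the probability that $F$ takes equal values at two independent uniform points of $Q$. By Lemma~\ref{lemma:shell}, that probability is at most $1-\eta^{-1}\sum_i\tau_{i,Q}$. So the mean modulus is at most
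\[
f_X(Q):=1-\frac1{2\eta}\sum_{i\in X}\tau_{i,Q}.
\]
This holds for all positions of the defects, including any selected ones. Put $f_X=1$ on $\cN$.

Now sum over $z$ of the given type. We choose first the spins in $\cN$, then the defects outside $\cN$ and their spins, and finally all remaining spins within their phases. Dropping any further restrictions can only increase the sum, so
\[
h^{-n}\sum_z|\Phi(z)|\leq e^{-c_2\nu Db}\ \E\Bigl[\sum_{X\ \eps\text{-sparse}}h^{|X|}\prod_{y\notin X,\ y>j_0}f_X(x_y)\ \Big|\ \text{cells}\Bigr].
\]
The right side is nonnegative, so we may average it over all assignments of vertices to cells, whether or not $\cE$ holds. Let $\cU$ be the union of the blocks within distance $1$ of $\cN$. Given the positions of $X$, the other points are uniform in $\T$, and at least $n/2$ of them are unmarked. By Lemma~\ref{lemma:shell}(1), the expectation of the product over $y$ is at most $\prod_{i\in X,\,x_i\notin\cU}\pi_i(X)$. Theorem~\ref{thm:sparse} now bounds the contribution of the type by
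\[
C\exp\bigl(C\lambda_n-c_2\nu Db+C\eps\log(1/\eps)Db\bigr).
\]
Since $\eps=C_1\nu^2$, this is at most $C\exp(C\lambda_n-c_2\nu Db/2)$ for small $\nu$. Summing over types and over $b\geq1$, using \eqref{eq:types}, proves the proposition.
\end{proof}

\subsection{Calculating the Moments}

Part (1) of Theorem~\ref{thm:moments} follows from \eqref{eq:split}, Proposition~\ref{prop:ordered}, and Proposition~\ref{prop:dis} with $\Psi=1$.

For part (2), fix $k_1,\dots,k_j$, where $j\geq0$, and write $T=T[k_1,\dots,k_j]$. Consider the event that $j$ specified disjoint pairs are twins with these weights modulo $a$. Expanding the congruences in characters, its indicator is an average of product weights with $2j$ marked vertices. So Proposition~\ref{prop:dis} gives
\[
|\E[\one_\cE TN_{\mathrm{dis}}]|\leq Cn^{2j}e^{-cD}=o(1).
\]

Let $j_k$ be the number of $i$ with $k_i=k$, and put $f(\mathbf t)=\prod_kt_k(t_k-1)\cdots(t_k-j_k+1)$. By Lemma~\ref{lemma:twins}, $T=f(\mathbf T)$ with high probability, and both have bounded moments of all orders. Since $N_S$ and $\one_\cE N$ are bounded in $L^2$, their products with $T$ and with $f(\mathbf T)$ are uniformly integrable. Now \eqref{eq:split}, Proposition~\ref{prop:ordered} and Lemma~\ref{lemma:algebra}(1) give
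\[
\E[\one_\cE f(\mathbf T)\#\Hom(\Gamma,H)]\to m(H)\,\E\Bigl[f(\mathbf\Pi)\prod_k|H[k]|^{\Pi_k}\Bigr].
\]
Regard the two sides of Theorem~\ref{thm:moments}(2) as positive measures in the variable $\mathbf t$. We have shown that all factorial moments of the first converge to those of the second. The second is a multiple of a product of Poisson laws, so it is determined by its moments. Hence the measures converge pointwise. \qed

\section{Proofs of the Corollaries}
\label{sec:cors}

\begin{proof}[Proof of Corollary~\ref{cor:fixed}]
For fixed $r$, we have $\lambda_n=O(n^{2-d})\to0$ when $d\geq3$, and $\lambda_n=\pi/(16r^2)$ when $d=2$. So Theorem~\ref{thm:main} gives the limit laws. By Theorem~\ref{thm:moments}(1) the $p$-rank has a bounded exponential moment on $\cE$, and $n\P(\cE^c)\to0$. Hence the expected ranks converge as well.

By \cite[Corollary 9.4]{wood}, $\P(\rank W_p=k)$ is proportional to $p^{-k(k+1)/2}/\prod_{i=1}^k(1-p^{-i})$. Euler's identity then gives
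\[
\E\,x^{\rank W_p}=\prod_{i\geq1}\frac{1+xp^{-i}}{1+p^{-i}},
\]
whose derivative at $x=1$ is $\sum_{i\geq1}1/(p^i+1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:trees}]
The number of spanning trees is coprime to $a$ exactly when $\Gamma\otimes\Z/a\Z=0$. The limit in Proposition~\ref{prop:joint} is trivial exactly when $W_p=0$ for all $p\mid a$, and $\Pi_k=0$ for each of the $a-\varphi(a)$ nonunits $k$. These events are independent, and the product of their probabilities is the stated expression.
\end{proof}

\end{document}
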